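\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tens}{\otimes}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title{The Quantum Variational Double Complex}
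\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the variational double complex over a noncommutative algebra $A$ equipped with any differential calculus that has Poincar\'e duality. No connection, flatness, braid relation or trivialisation is needed. Every polynomial Lagrangian has a unique Euler--Lagrange form, the Euler--Lagrange complex is exact, and both Noether theorems hold with their converses. For a Koszul calculus we prove the noncommutative algebraic Poincar\'e lemma, that the rows of the universal double complex are exact below the top degree. Examples include $M_2(\C)$, the bicrossproduct quantum spacetime, $\C_q[SL_2]$ for all $q$, the $q$-sphere and, apart from the last result, the group $S_3$.
\end{abstract}

\maketitle

\section{Introduction}

Classical Lagrangian field theory takes place in the variational double complex of forms on infinite jet space \cite{And}. Its exactness \cite{Tak,Vin} is the reason that Euler--Lagrange equations are well defined, that one can recognise which equations come from an action, and that symmetries match conservation laws. Majid and Sim\~ao introduced quantum jet bundles \cite{MS1} with the aim of developing the same theory over a noncommutative algebra $A$ with a differential calculus $(\Omega,\extd)$. From order three on, their bundles require a flat torsion free bimodule connection whose generalised braiding obeys the braid relations. Jets have since been defined without such data by Flood, Mantegazza and Winther \cite{FMW}, and as Hopf algebroids by Han and Majid \cite{HanMa}.

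Knowing the sections of the jet bundle does not, however, tell us the algebra of functions on its total space, which is where a Lagrangian lives, nor the forms on that algebra. The furthest progress that we know of is \cite{MS2}. It obtains a double complex, Euler--Lagrange equations and a partial Noether theorem for trivial jet bundles with classical fibre, and works these out on lattices, where $A$ is still commutative. The general problem is posed as open in Majid's survey \cite{Ma}.

Here we solve this problem, for polynomial Lagrangians, over every calculus with Poincar\'e duality. This hypothesis says that the components of $\Omega$ are finitely generated projective and that the product pairs them perfectly into a top degree $n$, as on any manifold. Section~\ref{secjet} defines the algebra $J$ of functions on jet space by a universal property. It is the free algebra on the fields to which $\Omega$ extends with no new 1-forms, so that $\Omega\tens_AJ=J\tens_A\Omega$ is again a calculus. Adjoining variations of the fields gives a double complex $\Omega_J^{p,q}$, and we write $\CV^{p,q}$ for its quotient by graded commutators. This \emph{universal} double complex depends only on $(\Omega,\extd)$ and the list of fields. One can also reduce it by a \emph{structure}, such as a Hodge star, with which the fields are required to commute.

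Section~\ref{secEL} develops the calculus of variations, for any structure. With $\CF^q=\CV^{n,q}/\extd_H\CV^{n-1,q}$, Theorem~\ref{thmEL} gives the first variation formula and the exact sequence
\[ 0\to H^n(\Omega/[\Omega,\Omega])\to \CF^0\xrightarrow{\ \text{Euler--Lagrange}\ }\CF^1\xrightarrow{\ \text{Helmholtz}\ }\CF^2\to\CF^3\to\cdots, \]
which determines the null Lagrangians and solves the inverse problem. Theorem~\ref{thmNoether} is a bijection between symmetries and conservation laws, each modulo trivial ones, together with Noether's second theorem. These are statements in the jet algebra. Theorem~\ref{thmcharge} then produces conserved charges for actual fields from any infinitesimal symmetry of the action given by elements of the jet algebra. The fields may interact, and time may be discrete or noncommutative.

The deepest result is Theorem~\ref{thmexact}. If $\Omega$ is Koszul, then the field-dependent part of every row of the universal complexes $\Omega_J$ and $\CV$ is exact below degree $n$. The classical proofs use jet coordinates and the symmetry of partial derivatives, and neither is available. Indeed, it is not clear from the definition that the relations in $J$ do not collapse it. We instead build the linear jets by alternately attaching cells on the left and on the right. A homological depth estimate shows that no step kills anything, and every cell is a truncated contractible complex. Section~\ref{secex} checks the hypotheses in examples, including all four of those in \cite{MS1}, and shows that the Koszul hypothesis cannot be omitted.

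Several ingredients have earlier sources. Forms modulo commutators go back to Karoubi and Kontsevich \cite{Kar,Kon}. The variational complex for noncommuting fields on a \emph{classical} line appears in work of Olver and Sokolov \cite{OS} and of De Sole, Kac and Valeri \cite{DKV}. That noncommutative currents are conserved only up to commutators is familiar on Moyal space \cite{BBGS}, and our homological form of Noether's theorem follows the classical one in \cite{Vin,BBH}. Our bimodules are flat bimodule connections in the sense of \cite{BegMa}, and the free one is a relative of Ghobadi's Hopf algebroid \cite{Gho}. When $A$ is a field, the related question of the size of Manin's universal Hopf algebra was answered by Raedschelders and Van den Bergh \cite{RVdB} by other methods.

\section{Preliminaries}\label{secpre}

We work over a field $k$ of characteristic zero, with unital algebras. A \emph{calculus} on $A$ is a differential graded algebra (DGA) $(\Omega,\extd)$ with $\Omega^0=A$. We never need $\Omega$ to be generated by $A$ and $\extd A$. Products of forms are written by juxtaposition, and ${}_A\Hom$, $\Hom_A$, ${}_A\Hom_A$ denote left module, right module and bimodule maps. Commutators are graded, and for a graded $\Omega$-bimodule $M$ we put $M_\natural=M/[\Omega,M]$.

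\begin{definition}
$\Omega$ has \emph{Poincar\'e duality} in dimension $n\ge1$ if $\Omega^p=0$ for $p>n$, every $\Omega^p$ is finitely generated projective on each side, and multiplication gives isomorphisms
\[ \Omega^p\cong\Hom_A(\Omega^{n-p},\Omega^n),\qquad \Omega^p\cong{}_A\Hom(\Omega^{n-p},\Omega^n). \]
\end{definition}

We assume this throughout. It is the relative Frobenius condition of \cite{Pos}. The case $p=0$ and Morita's theorem show that $\Omega^n$ is an invertible bimodule.

As in \cite{MS1}, let $\Omega^i_S\subseteq(\Omega^1)^{\tens_Ai}$ be the joint kernel of the products of adjacent factors. We call $\Omega$ \emph{Koszul} if for every $r>0$ the complex
\begin{equation}\label{koszul}
0\to\Omega^r_S\to\Omega^1\tens_A\Omega^{r-1}_S\to\Omega^2\tens_A\Omega_S^{r-2}\to\cdots\to\Omega^r\to0
\end{equation}
and its mirror image are exact. The maps multiply the first two factors, so this is the Spencer complex of \cite{FMW}. In the Koszul case, induction shows that each $\Omega^i_S$ is finitely generated projective on each side. Hence (\ref{koszul}) splits as a complex of left modules, and also as a complex of right modules.

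A graded left $\Omega$-module $Y$ is \emph{induced} if $\Omega\tens_AY^0\to Y$ is bijective, and similarly on the right. For a left $A$-module $W$, define a graded left module $C(W)$ by
\[ C(W)^p={}_A\Hom(\Omega^{n-p},W),\qquad (\omega f)(\eta)=f(\eta\omega).\]

\begin{lemma}\label{lemcoind}
For any graded left module $M$, degree zero module maps $M\to C(W)$ correspond, by restriction, to $A$-module maps $M^n\to W$. A graded left module $Y$ is induced if and only if the resulting map $Y\to C(Y^n)$ is bijective.
\end{lemma}
\begin{proof}
A map $g:M^n\to W$ extends uniquely, by $m\mapsto(\eta\mapsto g(\eta m))$. Duality and projectivity give $\Omega\tens_AN\cong C(\Omega^n\tens_AN)$ for every left $A$-module $N$, and every $W$ has the form $\Omega^n\tens_AN$ because $\Omega^n$ is invertible.
\end{proof}

A DG $\Omega$-bimodule $Y$ is \emph{horizontal} if it is induced on both sides. In the language of \cite[Chap.~4]{BegMa}, $Y^0$ then has a flat extendable bimodule connection with invertible generalised braidings $Y^0\tens_A\Omega^p\cong\Omega^p\tens_AY^0$. An $A$-bimodule map $f:\Omega^p\to\Omega^q$ acts on such a $Y$ in two ways,
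\[ f_l(\omega y)=f(\omega)y,\qquad f_r(y\omega)=yf(\omega)\qquad(y\in Y^0,\ \omega\in\Omega^p). \]
By duality it also has two transposes $g,h:\Omega^{n-q}\to\Omega^{n-p}$, which are the bimodule maps defined by $f(\omega)\eta=\omega g(\eta)$ and $\eta f(\omega)=h(\eta)\omega$.

\begin{definition}
A \emph{structure} is a set $\CS$, possibly empty, of bimodule maps $f:\Omega^p\to\Omega^q$ whose transposes obey $g=(-1)^{p(n-p)+q(n-q)}h$. We let $\CC$ be the category of horizontal bimodules on which $f_l=f_r$ for all $f\in\CS$, with degree zero DG bimodule maps as morphisms.
\end{definition}

The condition on transposes is automatic if $\Omega$ has a nondegenerate graded trace in degree $n$. We fix a structure, which the reader may take to be empty. For a DG bimodule $X$, let $X^\vee$ be the DG bimodule with $(X^\vee)^p=\Hom_k(X^{n-p},k)$ and
\[ \<\xi\omega,x\>=\<\xi,\omega x\>,\qquad \<\omega\xi,x\>=(-1)^{|\omega|(|\xi|+|x|)}\<\xi,x\omega\>,\qquad \<\extd\xi,x\>=-(-1)^{|\xi|}\<\xi,\extd x\>. \]

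\begin{lemma}\label{lemclosed}
$\CC$ contains $\Omega$ and is closed under direct sums, cokernels, $\tens_\Omega$ and $X\mapsto X^\vee$.
\end{lemma}
\begin{proof}
Only the last two need comment. For $X,Y\in\CC$, the bimodule $X\tens_\Omega Y$ equals both $\Omega\tens_AX^0\tens_AY^0$ and $X^0\tens_AY^0\tens_A\Omega$, and any $f\in\CS$ can be moved through $X^0$ and then through $Y^0$. Next, $X$ is right induced, so
\[ (X^\vee)^p=\Hom_k(X^0\tens_A\Omega^{n-p},k)={}_A\Hom(\Omega^{n-p},(X^\vee)^n). \]
Thus $X^\vee$ is left induced by Lemma~\ref{lemcoind}. The other side is the same.

Finally, take $f\in\CS$ with transposes $g,h$. Let $\omega\in\Omega^p$ and $x=x_0\eta\in X^{n-q}$ with $x_0\in X^0$. Writing $\omega x_0$ as a sum of terms $x_0'\omega'$, we find
\[ \omega g_r(x)=f_r(\omega x_0)\eta=f_l(\omega x_0)\eta=f(\omega)x=\omega g_l(x). \]
So $g_l=g_r$ on $X$ by Lemma~\ref{lemcoind}. The definitions give
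\[ \<f_r\xi,x\>=\<\xi,g_lx\>,\qquad \<f_l\xi,x\>=(-1)^{p(n-p)+q(n-q)}\<\xi,h_rx\>=\<\xi,g_rx\>, \]
hence $f_l=f_r$ on $X^\vee$.
\end{proof}

\section{Jet algebra and double complex over a noncommutative algebra}\label{secjet}

Fix finitely many form degrees $0\le k_a\le n$. An \emph{actual field} is a tuple $s=(s^a)$ with $s^a\in\Omega^{k_a}$, so scalar fields have $k_a=0$ and gauge fields have $k_a=1$. We start with the linear functions on jet space.

\begin{lemma}\label{lemfree}
There is an object $\CP_\phi$ of $\CC$ with elements $\phi^a\in\CP_\phi^{k_a}$ such that evaluation on them is a bijection $\Hom_\CC(\CP_\phi,Y)\cong\bigoplus_aY^{k_a}$ for all $Y\in\CC$.
\end{lemma}
\begin{proof}
For each $p$ choose a finite dual basis, $\omega=\sum e_it^i(\omega)$, of the right module $\Omega^p$. The map $\Omega^p\tens_AY^0\to Y^p$ is bijective if and only if there are linear maps $\lambda^i:Y^p\to Y^0$ with
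\[ \sum e_i\lambda^i(y)=y,\qquad \lambda^i(\omega y_0)=t^i(\omega)y_0\qquad (y\in Y^p,\ y_0\in Y^0,\ \omega\in\Omega^p). \]
The $\lambda^i$ are unique and commute with module maps, and $f_l=\sum f(e_i)\lambda^i$. The same holds on the right. An object of $\CC$ is therefore a list of vector spaces $Y^0,\dots,Y^n$ with linear operators between them, subject to linear relations among composites. So $\CC$ is the category of representations of a quiver with relations. We take $\CP_\phi$ to be the free representation on the $\phi^a$.
\end{proof}

We write $\CP_{\delta\phi}$, $\CP_\epsilon$ and so on for the free objects on other generators. Define tensor algebras
\[ \CJ=T_\Omega\CP_\phi,\qquad J=\CJ^0=T_A\CP_\phi^0,\qquad \Omega_J=T_\Omega(\CP_\phi\oplus\CP_{\delta\phi}), \]
where $\delta\phi^a$ also has degree $k_a$. We denote their differential by $\extd_H$. An element of $\Omega_J$ has a form degree $p$, a \emph{vertical degree} $q$ counting the factors $\CP_{\delta\phi}$, and a \emph{weight} counting the factors of both kinds. We use the sign $(-1)^{pp'+qq'}$ in commutators, so that our two differentials will commute. Put
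\[ \CV=\Omega_J/[\Omega_J,\Omega_J]. \]
The parts of $\Omega_J$ and $\CV$ of weight zero are $\Omega$ and $\Omega_\natural$.

Let $\extd_V$ be the derivation of bidegree $(0,1)$ which kills $\Omega$ and $\CP_{\delta\phi}$ and which restricts to the morphism $\CP_\phi\to\CP_{\delta\phi}$, $\phi^a\mapsto\delta\phi^a$. Given $Q=(Q^a)$ with $Q^a\in\CJ^{k_a}$, let $\iota_Q$ be the derivation of bidegree $(0,-1)$ which kills $\CJ$ and restricts to the morphism $\CP_{\delta\phi}\to\CJ$, $\delta\phi^a\mapsto Q^a$. Then $v_Q=\iota_Q\extd_V$ is a derivation of $\CJ$, the \emph{evolutionary vector field} of $Q$.

\begin{proposition}\label{propdouble}
(1) $\CJ=\Omega\tens_AJ=J\tens_A\Omega$. If $B$ is a DGA with a DGA map $\Omega\to B$ making it an object of $\CC$, and $s^a\in B^{k_a}$, then this map extends uniquely to a DGA map $\CJ\to B$ with $\phi^a\mapsto s^a$.

(2) $\extd_V$ and $\iota_Q$ commute with $\extd_H$ and descend to $\CV$. Both $\Omega_J$ and $\CV$ are double complexes, with columns exact in positive weight.
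\end{proposition}
\begin{proof}
(1) follows from Lemmas~\ref{lemclosed} and~\ref{lemfree}. In (2), the derivations commute with $\extd_H$ because they extend morphisms in $\CC$, and derivations preserve the span of commutators. On generators $\extd_V^2=0$, and $\extd_V\iota_\phi+\iota_\phi\extd_V$ is multiplication by the weight. Both identities extend to $\Omega_J$, since their two sides are derivations.
\end{proof}

Taking $B=\Omega$ gives evaluation $x\mapsto x(s)$ at any actual field, which plays the role of pull-back along the jet prolongation. If $\Omega^1$ happens to have a bimodule connection $\nabla$, we can tensor it with $\extd_H:J\to\Omega^1\tens_AJ$ and form $\nabla^i\phi\in(\Omega^1)^{\tens_Ai}\tens_AJ$ for a scalar field. These evaluate to the terms $\nabla^is$ of the prolongation in \cite{MS1}. So $J$ accommodates all noncommutative polynomials in the components of those jets, without depending on $\nabla$.

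Sections of a vector bundle can be treated by passing to matrices over $\Omega$ and imposing $\phi=e\phi e'$ for idempotents $e,e'$. This replaces $\CP_\phi$ by a direct summand and does not affect the arguments below, so we suppress it.

\section{Euler--Lagrange equations and Noether theorems}\label{secEL}

\subsection{Integration by parts}

This whole section rests on the following lemma.

\begin{lemma}\label{lemparts}
Let $X\in\CC$ and $N=(\CP_\phi\tens_\Omega X)_\natural$. Then

(1) $(x_a)\mapsto\sum_a\phi^a\tens x_a$ is an isomorphism $\bigoplus_aX^{n-k_a}\cong H^n(N)$;

(2) $H^{n-1}(N)=0$.
\end{lemma}
\begin{proof}
The formula $\<F(y),x\>=\lambda(y\tens x)$ identifies linear functionals $\lambda$ on $N^{n-r}$ with linear maps $F:\CP_\phi\to X^\vee$ of degree $r$ such that
\[ F(y\omega)=F(y)\omega,\qquad F(\omega y)=(-1)^{r|\omega|}\omega F(y). \]
Under this identification, $\lambda\circ\extd$ corresponds to $F\extd-(-1)^r\extd F$.

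(1) The complex $N$ vanishes above degree $n$. So the dual of $H^n(N)$ is $\Hom_\CC(\CP_\phi,X^\vee)$, where $X^\vee\in\CC$ by Lemma~\ref{lemclosed}. By Lemma~\ref{lemfree} this is $\bigoplus_a(X^\vee)^{k_a}$, the dual of $\bigoplus_aX^{n-k_a}$. Thus the transpose of the stated map is bijective.

(2) Let $\lambda$ be a functional on $N^{n-1}$ with $\lambda\circ\extd=0$, so that $F\extd+\extd F=0$. Then the graded bimodule $X^\vee\oplus\CP_\phi$, with differential $\extd(\xi,y)=(\extd\xi+Fy,\extd y)$, is an object of $\CC$. By freeness, its projection onto $\CP_\phi$ has a section $y\mapsto(Gy,y)$ in $\CC$. That this section commutes with $\extd$ says that $F=G\extd-\extd G$. Hence $\lambda=\mu\circ\extd$ for the functional $\mu$ corresponding to $G$, and the dual of $H^{n-1}(N)$ vanishes.
\end{proof}

A \emph{Lagrangian} is an element $L\in\CJ^n$. Recall that $\CF^q=\CV^{n,q}/\extd_H\CV^{n-1,q}$.

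\begin{theorem}\label{thmEL}
Let $\Omega$ have Poincar\'e duality, and fix any structure.

(1) The rows of $\CV$ are exact at $p=n-1$ in positive weight.

(2) For every Lagrangian $L$ there are unique $E_a(L)\in\CJ^{n-k_a}$ such that
\begin{equation}\label{first} \extd_VL=\sum_a\delta\phi^aE_a(L)+\extd_H\Theta\quad\text{in }\CV^{n,1} \end{equation}
for some $\Theta\in\CV^{n-1,1}$, and $\Theta$ is unique up to $\extd_H\CV^{n-2,1}$.

(3) The sequence $0\to H^n(\Omega_\natural)\to\CF^0\xrightarrow{\extd_V}\CF^1\xrightarrow{\extd_V}\CF^2\to\cdots$ is exact. In particular, all $E_a(L)$ vanish if and only if $L$ is the sum of an element of $\Omega^n$, a $\extd_H$-exact form and commutators. A system $\Delta_a\in\CJ^{n-k_a}$ is of the form $E_a(L)$ if and only if $\extd_V\sum_a\delta\phi^a\Delta_a=0$ in $\CF^2$. One can then take $L=\sum_{a,m}\frac1{m+1}\phi^a\Delta_{a,m}$, where $\Delta_{a,m}$ is the part of weight $m$.
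\end{theorem}
\begin{proof}
(1) Put $\CP=\CP_\phi\oplus\CP_{\delta\phi}$, which is free. The part of $\CV$ of weight $m>0$ is the space of coinvariants of the complex
\begin{equation}\label{weightm} (\CP\tens_\Omega X)_\natural,\qquad X=\CP^{\tens_\Omega(m-1)}, \end{equation}
under signed cyclic rotation of the $m$ factors. In characteristic zero it is a direct summand of this complex, so Lemma~\ref{lemparts}(2) applies.

(2) We have $\Omega_J^{\bullet,1}=\CJ\tens_\Omega\CP_{\delta\phi}\tens_\Omega\CJ$. Rotating the first factor to the end gives $\CV^{\bullet,1}=(\CP_{\delta\phi}\tens_\Omega\CJ)_\natural$. Now apply both parts of Lemma~\ref{lemparts} with $X=\CJ$.

(3) The weight zero part of $\CF^\bullet$ is $H^n(\Omega_\natural)$, in degree $q=0$. The operator $\iota_\phi$ descends to $\CF^\bullet$, and $\iota_\phi/m$ is a contracting homotopy in weight $m>0$. The formula for $L$ is this homotopy.
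\end{proof}

\subsection{Symmetries and conservation laws}

Fix $L$ and write $E_a=E_a(L)$. Take generators $\phi_a^\dagger$ of degree $n-k_a$, and let $\kappa:\CP_{\phi^\dagger}\to\CJ$ be the morphism with $\phi_a^\dagger\mapsto E_a$. It extends to a map of DG $\CJ$-bimodules
\[ \kappa:\CJ\tens_\Omega\CP_{\phi^\dagger}\tens_\Omega\CJ\to\CJ. \]
The image $\CI$ is the ideal of differential consequences of the field equations. By freeness, $\CI$ evaluates to zero at every \emph{solution}, that is, every actual field with all $E_a(s)=0$. Modulo commutators, $\kappa$ induces a chain map
\[ \bar\kappa:K=(\CJ\tens_\Omega\CP_{\phi^\dagger})_\natural\to\CV^{\bullet,0} \]
whose image $\bar\CI$ is the image of $\CI$. The space of \emph{conservation laws} is
\[ \mathrm{Cons}(L)=H^{n-1}(\CV^{\bullet,0}/\bar\CI)\big/\text{image of }H^{n-1}(\Omega_\natural). \]
It consists of the currents that are closed on shell, modulo those that are exact on shell or independent of the fields.

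We call $Q$ a \emph{variational symmetry} if $v_QL=0$ in $\CF^0$. We call it \emph{trivial} if $\sum Q^a\tens\phi^\dagger_a$ is cohomologous in $K$ to an element of $\ker\bar\kappa$. This means that after integration by parts it expresses an identity among the field equations. A \emph{gauge symmetry}, with a parameter $\epsilon$ of degree $l$, is a tuple $Q^a(\epsilon)\in(\CJ\tens_\Omega\CP_\epsilon\tens_\Omega\CJ)^{k_a}$ which is a variational symmetry when $\epsilon$ is regarded as an additional field that is not varied.

\begin{theorem}\label{thmNoether}
Let $\Omega$ have Poincar\'e duality, and fix any structure and any Lagrangian.

(1) $Q$ is a variational symmetry if and only if $\sum Q^aE_a=\extd_Hj$ for some $j\in\CV^{n-1,0}$. If $v_QL=\extd_H\beta$, one can take $j=\beta-\iota_Q\Theta$. The current $j$ is unique up to exact currents and closed elements of $\Omega_\natural^{n-1}$, and $Q\mapsto j$ induces an isomorphism
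\[ \{\text{variational symmetries}\}/\{\text{trivial ones}\}\cong\mathrm{Cons}(L). \]

(2) Gauge symmetries with a parameter of degree $l$ correspond bijectively to Noether identities, meaning elements $R\in(\CJ\tens_\Omega\CP_{\phi^\dagger}\tens_\Omega\CJ)^{n-l}$ with $\kappa(R)=0$. Substituting an element of $\CJ^l$ for $\epsilon$ gives a trivial symmetry.
\end{theorem}
\begin{proof}
(1) Applying $\iota_Q$ to (\ref{first}) gives $v_QL=\sum Q^aE_a+\extd_H\iota_Q\Theta$. This proves the first two claims. Uniqueness follows from Theorem~\ref{thmEL}(1), which also says that $H^{n-1}(\CV^{\bullet,0})=H^{n-1}(\Omega_\natural)$. The long exact sequence of the subcomplex $\bar\CI$ therefore gives an exact sequence
\[ 0\to\mathrm{Cons}(L)\xrightarrow{\ j\mapsto\extd_Hj\ }H^n(\bar\CI)\to\CF^0. \]
By Lemma~\ref{lemparts}(1), after rotation, $Q\mapsto\sum Q^a\tens\phi_a^\dagger$ identifies the space of all $Q$ with $H^n(K)$. Hence $H^n(\bar\CI)=K^n/(\extd_HK^{n-1}+(\ker\bar\kappa)^n)$ is the space of all $Q$ modulo trivial ones. Its map to $\CF^0$ is $Q\mapsto\sum Q^aE_a$, with kernel the classes of variational symmetries.

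(2) Apply Lemma~\ref{lemparts}(1) in two ways to
\[ N=(\CP_\epsilon\tens_\Omega\CJ\tens_\Omega\CP_{\phi^\dagger}\tens_\Omega\CJ)_\natural. \]
Every class in $H^n(N)$ is uniquely of the form $\epsilon\tens R$. After rotation, it is also uniquely of the form $\sum Q^a(\epsilon)\tens\phi_a^\dagger$. This matches all $R$ with all $Q(\epsilon)$. Applying $\kappa$ gives $\sum Q^a(\epsilon)E_a=\epsilon\tens\kappa(R)$ in $H^n((\CP_\epsilon\tens_\Omega\CJ)_\natural)$, and by the same lemma this class vanishes exactly when $\kappa(R)=0$. Substitution of $x\in\CJ^l$ for $\epsilon$ is a chain map $N\to K$. It sends $\epsilon\tens R$ to the class of $xR$, which lies in $\ker\bar\kappa$.
\end{proof}

\subsection{Actions and conserved charges}

To pass to numbers we need an integral. Let $\Omega_c\subseteq\Omega$ be a DG ideal which is a horizontal bimodule, to be thought of as the compactly supported forms. An \emph{integral} is a linear map $\int:\Omega_c^n\to k$ that vanishes on $\extd\Omega_c^{n-1}$ and on $[\Omega,\Omega_c]^n$. We require it to be nondegenerate, in that $\int\psi\omega=0$ for all $\psi\in\Omega_c$ of complementary degree implies $\omega=0$. Evaluating (\ref{first}) at $\phi=s$ and $\delta\phi=\psi$, with $\psi^a\in\Omega_c^{k_a}$, gives
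\begin{equation}\label{action} \int\frac{\extd}{\extd t}\Big|_{t=0}L(s+t\psi)=\sum_a\int\psi^aE_a(L)(s). \end{equation}
So the solutions are exactly the stationary points of the action.

On quantum groups one often has only a twisted trace \cite{KMT}, with $\int\eta\omega=(-1)^{|\eta||\omega|}\int\omega\,\nu(\eta)$ for a DGA automorphism $\nu$ preserving $\Omega_c$. In that case, adjoin an invertible closed element $u$ with $u\omega u^{-1}=\nu(\omega)$, and define $\int'\omega u^i=\delta_{i,1}\int\omega$. This is an integral in our sense on the crossed product $\Omega\rtimes\Z$, which has Poincar\'e duality by Lemma~\ref{lemlambda} below. Fields in $\Omega$ are particular fields in it, and one uses Lagrangians of degree one in $u$.

A hypersurface of constant time need not exist in a quantum spacetime. We replace it, in the spirit of Roe's partitioned manifolds \cite{Roe}, by a \emph{step function}. This is an element $\chi\in A$ with $\extd\chi\in\Omega_c$ and $[\chi,\Omega]\subseteq\Omega_c$. Two step functions that differ by an element of $\Omega_c^0$ represent the same step taken at different times. We call $Q$ a \emph{symmetry of the action} if the variation (\ref{action}) for the Lagrangian $v_QL$ vanishes for all $s$ and $\psi$. This includes the variational symmetries, but it may also use identities that hold only on actual fields.

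\begin{theorem}\label{thmcharge}
Let $Q$ be a symmetry of the action, and suppose that $s=0$ is a solution. Then there are $j\in\CJ^{n-1}$ and finitely many homogeneous $x_i,y_i\in\CJ$ such that every solution obeys
\[ \extd j(s)+\sum_i[x_i(s),y_i(s)]=0. \]
For a step function $\chi$, the charge of a solution,
\[ q_\chi(s)=\int\Big(\extd\chi\,j(s)-\sum_i[\chi,x_i(s)]\,y_i(s)\Big), \]
depends only on $\chi$ modulo $\Omega_c^0$.
\end{theorem}
\begin{proof}
Let $G=\sum Q^aE_a(L)$, with parts $G_m$ of weight $m$. Then $G_0=0$ because $0$ is a solution. As $G=v_QL$ in $\CF^0$, (\ref{action}) gives $E_a(G)(s)=0$ for every $s$. By scaling $s$, each $E_a(G_m)(s)$ vanishes. Applying $\iota_\phi$ to (\ref{first}) for each $G_m$, and lifting to $\CJ$, gives
\[ G=\sum_{a,\,m\ge1}\frac1m\phi^aE_a(G_m)+\extd_Hj+\sum_i[x_i,y_i]. \]
The first sum vanishes at every actual field and $G$ vanishes at solutions, which proves the first claim. If $\chi\in\Omega_c^0$, multiply that claim by $\chi$ and integrate. The properties of $\int$ turn the result into $q_\chi(s)=0$. Finally, $q_\chi$ is linear in $\chi$.
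\end{proof}

For a classical time coordinate one can take $\chi$ central, and the commutator terms drop out of the charge.

\section{Exactness of the rows for a Koszul calculus}\label{secexact}

In this section $\Omega$ is Koszul and the structure is empty. We call an $A$-bimodule \emph{projective} if it is projective over $A\tens_kA^{op}$. If $W$ is projective, then so is $V\tens_AW$ for any bimodule $V$ that is left projective, and similarly on the other side. Write ${}^*V={}_A\Hom(V,A)$ and $V^*=\Hom_A(V,A)$.

\begin{lemma}\label{lemdual}
The left and right duals of $\Omega^p$ and of $\Omega_S^i$ are projective on each side.
\end{lemma}
\begin{proof}
Tensor products here are over $A$. Put $U=\Omega^n$, and choose $U\tens U^{-1}\cong A\cong U^{-1}\tens U$ so that the two contractions $U\tens U^{-1}\tens U\to U$ agree. Duality gives ${}^*\Omega^p=\Omega^{n-p}\tens U^{-1}$ and $(\Omega^p)^*=U^{-1}\tens\Omega^{n-p}$, which settles $\Omega^p$.

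Dualising the first three terms of the split complexes (\ref{koszul}) shows, by induction, that $\bigoplus_i{}^*\Omega_S^i$ is the quadratic algebra on ${}^*\Omega^1$ whose relations are the image of the transposed product ${}^*\Omega^2\to{}^*\Omega^1\tens{}^*\Omega^1$. The same holds for right duals. The two transposed products have the form $\Delta\tens\id$ and $\id\tens\Delta'$, for maps
\[ \Delta,\Delta':\Omega^{n-2}\to\Omega^{n-1}\tens U^{-1}\tens\Omega^{n-1}. \]
Here $\Delta\zeta$ is characterised by the property that multiplying it on the left by any $\omega\in\Omega^1$ and contracting gives $\omega\zeta$. The mirror property characterises $\Delta'\zeta$. By duality, both are equivalent to the property that multiplying by $\omega$ on the left and by any $\eta\in\Omega^1$ on the right, and contracting, gives $\omega\zeta\eta$. So $\Delta=\Delta'$, and hence
\[ {}^*\Omega_S^i\cong U\tens(\Omega_S^i)^*\tens U^{-1}. \]
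Since ${}^*\Omega_S^i$ is right projective and $(\Omega_S^i)^*$ is left projective, both are projective on each side.
\end{proof}

\subsection{Depth}

Let $X$ be a graded $\Omega$-$A$-bimodule. Write $X[-s]$ for $X$ with its degrees raised by $s$, and $\tau X=X/X^{>n}$ for its truncation. Form the complex of $A$-bimodules
\[ \CK^p(X)=\bigoplus_i{}_A\Hom(\Omega^i_S,X^p),\qquad (\partial f)(\omega\tens w)=\omega f(w), \]
using $\Omega_S^{i+1}\subseteq\Omega^1\tens_A\Omega^i_S$. The differential raises both $i$ and $p$ by one. We say that $X$ has \emph{depth at least $m$} if, for every $A$-bimodule $N$, the complex ${}_A\Hom_A(\CK^\bullet(X),N)$ is exact at all its terms with $p<m$. There is a mirror notion for $A$-$\Omega$-bimodules.

\begin{lemma}\label{lemdepth}
(1) Depth at least $m$ is preserved by direct sums, by extensions that split as graded $A$-bimodules, and by $X\mapsto X\tens_AV$ for any $A$-bimodule $V$. The shift $[-s]$ raises depth by $s$, and $\tau$ preserves depth at least $n$.

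(2) If $W$ is a projective $A$-bimodule, then $C(W)$ and $\Omega\tens_AW$ have projective components and depth at least $n$.

(3) Let $X$ lie in degrees $0,\dots,n$ and have projective components and depth at least $n$. Then $X\to C(X^n)$ is a split injection of graded $A$-bimodules. Its cokernel has projective components and depth at least $n-1$.
\end{lemma}
\begin{proof}
(1) Extensions are handled by the long exact sequence. For tensor products, use $\CK(X\tens_AV)=\CK(X)\tens_AV$ and replace $N$ by $\Hom_A(V,N)$. Exactness at $p<n$ involves only the components of $X$ of degree at most $n$, which gives the claim about $\tau$. The rest is immediate.

(2) We have $C(W)^p={}^*\Omega^{n-p}\tens_AW$ and
\[ {}_A\Hom(\Omega^i_S,C(W)^p)={}_A\Hom(\Omega^{n-p}\tens_A\Omega^i_S,W)={}^*\Omega_S^i\tens_A{}^*\Omega^{n-p}\tens_AW. \]
These are projective by Lemma~\ref{lemdual}. The summand of $\CK(C(W))$ with $n-p+i=r$ is obtained by applying ${}_A\Hom(-,W)$ to (\ref{koszul}). For $r>0$ it is thus a bounded exact complex of projective bimodules, and so it is contractible. The summand with $r=0$ lies in degree $p=n$. Finally, $\Omega\tens_AW=C(\Omega^n\tens_AW)$.

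(3) For $p<n$, take $N=X^p$ and use exactness at the summand $i=0$ of $\CK^p(X)$. This shows that $X^p\to{}_A\Hom(\Omega^1,X^{p+1})$ is a split injection of bimodules. Iterating, so is
\[ X^p\to{}_A\Hom((\Omega^1)^{\tens_A(n-p)},X^n). \]
This map factors through $X^p\to C(X^n)^p$, which is therefore a split injection too. By (2), the cokernel has projective components. In the long exact sequence, its homology at $p$ lies between that of $C(X^n)$ at $p$ and that of $X$ at $p+1$. Both vanish for $p<n-1$.
\end{proof}

\subsection{Attaching cells}

For a graded $\Omega$-bimodule $B$, let $\cone(B)=B\oplus\extd B$ be the free DG bimodule on $B$. Here $\extd B$ is a copy of $B$ with its degrees raised by one, and the actions are dictated by the Leibniz rules,
\[ \omega\,\extd b=(-1)^{|\omega|}\big(\extd(\omega b)-(\extd\omega)b\big),\qquad (\extd b)\omega=\extd(b\omega)-(-1)^{|b|}b\,\extd\omega. \]
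As a graded bimodule, $\cone(B)$ contains $B$ with quotient isomorphic to $B[-1]$. For a graded vector space $V$ we similarly write $\cone(V)=V\oplus\extd V$. This complex is contractible, so $\tau\,\cone(V)$ is exact in degrees below $n$.

Fix a horizontal bimodule $X$, and let $\Phi$ be either of the functors
\[ M\mapsto M\tens_\Omega X,\qquad M\mapsto(M\tens_\Omega X)_\natural \]
on graded or DG bimodules in nonnegative degrees. Both preserve colimits.

\begin{lemma}\label{lemPhi}
$\Phi$ commutes with $\tau$ and with $\cone$. If a map $N\to N'$ of graded $\Omega$-$A$-bimodules is a split injection of graded $A$-bimodules, then $\Phi(N\tens_A\Omega)\to\Phi(N'\tens_A\Omega)$ is injective. The mirror statement also holds.
\end{lemma}
\begin{proof}
The first claim about $\tau$ follows from $M\tens_\Omega X=M\tens_AX^0$ and the fact that $\Omega$ has no negative degrees. The natural map $\cone(B\tens_\Omega X)\to\cone(B)\tens_\Omega X$ is the identity on the sub-bimodule $B\tens_\Omega X$ and an isomorphism on the quotients, so it is bijective. The Leibniz rule gives $[\Omega,\cone(B)]=[\Omega,B]\oplus\extd[\Omega,B]$, so $\cone(B)_\natural=\cone(B_\natural)$.

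Next, $\Phi(N\tens_A\Omega)$ is $N\tens_AX$ in the first case. In the second case it is $N\tens_AX^0$ modulo commutators with $A$, since $X=X^0\tens_A\Omega$. Both are functors of the underlying graded $A$-bimodule of $N$, so they preserve split injections. On the other side, $\Phi(\Omega\tens_AN)$ is $\Omega\tens_AN\tens_AX^0$, or $N\tens_AX^0$ modulo commutators with $A$, and the same argument applies.
\end{proof}

Call a DG bimodule \emph{good} if it lies in degrees $0,\dots,n$, has projective components, and has depth at least $n$ on each side. The next lemma is the key step. It adjoins the missing left components of the elements of a good bimodule, together with their derivatives and right multiples.

\begin{lemma}\label{lemcell}
Every good $M$ embeds in a good $M'$ such that:

(a) there is an induced left submodule $I$ with $M\subseteq I\subseteq M'$;

(b) every DG bimodule map from $M$ to a horizontal bimodule extends uniquely to $M'$;

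(c) $H^p(\Phi M)\to H^p(\Phi M')$ is surjective for $p<n$, for all $X$ and both choices of $\Phi$.

\noindent The same holds with a right submodule in (a).
\end{lemma}
\begin{proof}
(1) \emph{Construction.} Let $I=C(M^n)$, an $\Omega$-$A$-bimodule which is left induced by Lemma~\ref{lemcoind}. By Lemma~\ref{lemdepth}(3), $M\subseteq I$ is split over $A$, and $\bar I=I/M$ has projective components and depth at least $n-1$. Write $\mathsf F(N)=\cone(N\tens_A\Omega)$ for the free DG bimodule on an $\Omega$-$A$-bimodule $N$. Let $M'$ be the truncation $\tau$ of the pushout of
\[ M\longleftarrow\mathsf F(M)\longrightarrow\mathsf F(I). \]
The right arrow is injective with cokernel $\mathsf F(\bar I)$, so we have an exact sequence
\begin{equation}\label{cell} 0\to M\to M'\to\tau\mathsf F(\bar I)\to0. \end{equation}
The map $I\to M'$, $x\mapsto x\tens1$, restricts to the inclusion of $M$ and induces the inclusion of $\bar I$ in $\tau\mathsf F(\bar I)$. It is therefore injective, which proves (a), and $M'/I=\tau(\mathsf F(\bar I)/\bar I)$.

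(2) \emph{$M'$ is good.} The components of $\bar I\tens_A\Omega$ are projective. Hence so are those of $M'$, and all the extensions below split as graded $A$-bimodules.

On the left, $\mathsf F(\bar I)/\bar I$ is an extension of $(\bar I\tens_A\Omega)[-1]$ by $\bar I\tens_A\Omega^{>0}$. Both are direct sums of terms $(\bar I\tens_A\Omega^r)[-s]$ with $s\ge1$. This shift restores the one unit of depth lost in passing to $\bar I$. So $M'/I$ has depth at least $n$ by Lemma~\ref{lemdepth}(1). As $I$ has depth at least $n$ by Lemma~\ref{lemdepth}(2), so does $M'$.

On the right, $\mathsf F(\bar I)$ is an extension of direct sums of terms $(\bar I^r\tens_A\Omega)[-s]$ with $s\ge0$. These have depth at least $n$ by the mirror image of Lemma~\ref{lemdepth}(2). By (\ref{cell}), $M'$ has depth at least $n$ on the right.

(3) \emph{Proof of (b).} A horizontal $Y$ vanishes above degree $n$. So a DG bimodule map $M'\to Y$ is the same as a DG bimodule map $M\to Y$ together with an extension of it to an $\Omega$-$A$-bimodule map $I\to Y$. Since $Y=C(Y^n)$ and $I^n=M^n$, there is exactly one such extension by Lemma~\ref{lemcoind}.

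(4) \emph{Proof of (c).} By Lemma~\ref{lemPhi}, $\Phi M'$ is the truncated pushout of $\Phi M\leftarrow\Phi\mathsf F(M)\to\Phi\mathsf F(I)$. The right arrow is injective, with cokernel $\cone(\Phi(\bar I\tens_A\Omega))$. Hence
\[ 0\to\Phi M\to\Phi M'\to\tau\,\cone(\Phi(\bar I\tens_A\Omega))\to0 \]
is exact, and its last term has no cohomology below degree $n$.

The right-handed version is proved by the mirror argument.
\end{proof}

We can now prove the algebraic Poincar\'e lemma.

\begin{theorem}\label{thmexact}
Let $\Omega$ be a Koszul calculus with Poincar\'e duality in dimension $n$. For every $q$, the rows $(\Omega_J^{\bullet,q},\extd_H)$ and $(\CV^{\bullet,q},\extd_H)$ of the universal double complexes are exact in positive weight in all degrees $p<n$. In particular,
\[ 0\to\CV^{0,q}\to\CV^{1,q}\to\cdots\to\CV^{n,q}\to\CF^q\to0 \]
is exact for $q\ge1$, and the cohomology of the Euler--Lagrange complex
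\[ \CV^{0,0}\to\CV^{1,0}\to\cdots\to\CV^{n,0}\to\CF^1\to\CF^2\to\cdots \]
is the Karoubi--de Rham cohomology $H^\bullet(\Omega/[\Omega,\Omega])$.
\end{theorem}
\begin{proof}
(1) Let $M_0$ be any good bimodule. Apply the left and right versions of Lemma~\ref{lemcell} alternately to obtain $M_0\subseteq M_1\subseteq\cdots$, with union $M_\infty$. By (a), $M_\infty$ is an increasing union of induced left modules, and also of induced right modules. It is therefore horizontal. By (b), maps from $M_\infty$ to horizontal bimodules are the same as maps from $M_0$. By (c), $H^p(\Phi M_0)\to H^p(\Phi M_\infty)$ is surjective for $p<n$.

(2) Let $\CP$ be the free horizontal bimodule on generators of degrees $k_a$, and take
\[ M_0=\tau\,\cone\Big(\bigoplus_a(\Omega\tens_k\Omega)[-k_a]\Big). \]
On either side, $\Omega\tens_k\Omega$ is a sum of nonnegative shifts of modules induced from projective $A$-bimodules. So $M_0$ is good by Lemma~\ref{lemdepth}. Maps from $M_0$ to a horizontal $Y$ are given by $\bigoplus_aY^{k_a}$, hence $M_\infty=\CP$. By Lemma~\ref{lemPhi}, $\Phi M_0$ is a truncated cone. It follows that
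\[ H^p(\CP\tens_\Omega X)=0=H^p((\CP\tens_\Omega X)_\natural) \]
for all $p<n$ and all horizontal $X$.

(3) Take $\CP=\CP_\phi\oplus\CP_{\delta\phi}$ and $X=\CP^{\tens_\Omega(m-1)}$. The weight $m$ part of $\Omega_J$ is $\CP\tens_\Omega X$, and that of $\CV$ is a direct summand of (\ref{weightm}). This proves exactness of the rows. The last statement follows by combining the row $q=0$ with Theorem~\ref{thmEL}(3).
\end{proof}

The same construction shows that the derivatives of a field are independent in $J$. Let $D$ be the algebra of differential operators of $\Omega$, whose left modules are the left $A$-modules with flat connection \cite[Chap.~6]{BegMa}. We use Positselski's Poincar\'e--Birkhoff--Witt theorem \cite[Sec.~4]{Pos}. For Koszul $\Omega$ it says that the order filtration of $D$ has associated graded $\bigoplus_i(\Omega_S^i)^*$. In particular, $D$ is left projective over $A$.

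\begin{corollary}
Under the hypotheses of Theorem~\ref{thmexact}, for one scalar field $\phi$, the map $D\tens_kA\to J$, $\xi\tens a\mapsto(\xi\phi)a$, is injective.
\end{corollary}
\begin{proof}
The DG bimodule $M_0=\tau((\Omega\tens_AD)\tens_k\Omega)$ is good by Lemma~\ref{lemdepth}, and maps from it to a horizontal $Y$ are given by $Y^0$. By step (1) of the last proof it embeds in $\CP_\phi$. Now take degree zero.
\end{proof}

\section{Construction of noncommutative examples}\label{secex}

Poincar\'e duality and the Koszul property do not involve $\extd$, and they can usually be read off from a subalgebra.

\begin{lemma}\label{lemlambda}
Let $\Lambda$ be a graded subalgebra of a graded algebra $\Omega$, such that multiplication gives $A\tens_{\Lambda^0}\Lambda\cong\Omega\cong\Lambda\tens_{\Lambda^0}A$. If $\Lambda$ has Poincar\'e duality then so does $\Omega$. If in addition $\Lambda$ is Koszul then so is $\Omega$.
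\end{lemma}
\begin{proof}
Projectivity is clear. Lemma~\ref{lemcoind} for $\Lambda$ gives
\[ {}_A\Hom(\Omega^{n-p},\Omega^n)={}_{\Lambda^0}\Hom(\Lambda^{n-p},\Omega^n)=\Omega^p. \]
The complexes (\ref{koszul}) for $\Lambda$ split on the left, so they stay exact under $A\tens_{\Lambda^0}-$. By induction, $\Omega_S^i=A\tens_{\Lambda^0}\Lambda_S^i$ and the results are the complexes (\ref{koszul}) for $\Omega$. The other side is the same.
\end{proof}

This covers the matrix algebras and crossed products used above.

\subsection{Standard quantum geometries}

An algebra $\Lambda$ on finitely many generators which square to zero and commute up to nonzero scalars is Frobenius and Koszul. All of our theorems therefore apply to the following calculi, whose relations can be found in \cite{MS1,BegMa}.
\begin{enumerate}
\item $M_2(\C)$ with its 2D calculus, where $\Lambda=\C[s,t]/(s^2,t^2)$.
\item The bicrossproduct spacetime $[r,t]=\lambda r$ with its 2D calculus, where $\Lambda$ is the Grassmann algebra on $\extd r,\extd t$.
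\item $\C_q[SL_2]$ with its 3D calculus, for every $q\neq0$, where $\Lambda$ is generated by $e^0,e^\pm$. The invariant connection needed in \cite{MS1} exists only for $q^2=-1$.
\item Quantum tori, fuzzy spheres and lattices, with their calculi of Grassmann type.
\end{enumerate}

A basis of 1-forms is not required. The standard calculus on the $q$-sphere is the part of charge zero of the algebra generated by $\C_q[SL_2]$ and $e^\pm$, to which Lemma~\ref{lemlambda} applies. As $\C_q[SL_2]$ is strongly graded by charge, taking charge zero is exact and respects tensor products, projectivity and duals. So this calculus also has both properties.

For the 2-cycles calculus on $S_3$, $\Lambda$ is the 12-dimensional Fomin--Kirillov algebra, which is Frobenius with $n=4$ but not Koszul \cite{Roos}. All of Section~\ref{secEL} applies to it.

\subsection{The classical case and lattices}

Let $\Omega$ be the de Rham algebra of a compact manifold, and let $\CS$ consist of the maps $A\to\Omega^q$, $a\mapsto a\omega$, for all forms $\omega$. Then forms commute with $Y^0$ for $Y\in\CC$, so $\CC$ is the category of $D$-modules. For a scalar field, $J=T_AD$. The largest graded commutative quotient of $\Omega_J$ is the fibrewise polynomial part of the classical double complex. On a lattice, the algebra of polynomials in the translates of the field is likewise a quotient of the universal $J$, by Proposition~\ref{propdouble}(1). This is the setting of \cite{MS2}.

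\subsection{Interacting fields}

Let $\Vol\in\Omega^n$ be central, and let $\star:\Omega^1\to\Omega^{n-1}$ be a bimodule map with $(\star\omega)\eta=(-1)^{n-1}\omega\star\eta$. Then $\star$ and $a\mapsto a\Vol$ form a structure. For a scalar field and any polynomial $V$ we find
\[ L=\tfrac12\,\extd_H\phi\star\extd_H\phi-V(\phi)\Vol,\qquad E(L)=-\extd_H\star\extd_H\phi-V'(\phi)\Vol,\qquad \Theta=\delta\phi\star\extd_H\phi. \]

Suppose that $\mathsf i$ is a graded derivation of $\Omega$ of degree $-1$, and that $\ell=\extd\mathsf i+\mathsf i\extd$ commutes with $\star$ and kills $\Vol$. Translations of a quantum torus with a constant metric provide examples. The components of $\mathsf i$ can be added to the structure, since the transposes of $\mathsf i|_{\Omega^p}$ are $(-1)^{p+1}\mathsf i$ and $(-1)^{n-p}\mathsf i$. Then $\mathsf i$ and $\ell$ extend to derivations of $\CJ$. For $Q=\mathsf i\extd_H\phi$ we have $v_QL=\ell L=\extd_H\mathsf iL$, and Theorem~\ref{thmNoether} gives the energy-momentum current
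\[ j=\mathsf iL-(\mathsf i\extd_H\phi)\star\extd_H\phi. \]

For an instance of the second theorem, take any calculus with $n=3$, the empty structure and a field $\alpha$ of degree one. The Lagrangian $L=\alpha\,\extd_H\alpha+\frac23\alpha^3$ has $E(L)=2(\extd_H\alpha+\alpha^2)$. The gauge symmetry $Q(\epsilon)=\extd_H\epsilon+[\alpha,\epsilon]$ corresponds to the Bianchi identity.

\subsection{Failure of exactness without the Koszul property}

Let $A$ be the functions on two points, with $R$ the flip. Take $\Omega=A\oplus\theta A\oplus\theta^2A$, with $\theta a=R(a)\theta$, $\theta^3=0$ and $\extd=[\theta,\ ]$. This has Poincar\'e duality with $n=2$. For a scalar field, define an operator $R$ on $\CP_\phi^0$ by $\extd_Hy=\theta(y-Ry)$. Since $\extd\theta=2\theta^2$, we get $0=\extd_H^2y=\theta^2(y-R^2y)$. Thus $R^2=\id$ and $\phi+R\phi$ is closed. It is nonzero in both $\Omega_J^{0,0}$ and $\CV^{0,0}$, as it evaluates to $2$ at $s=1$. So the conclusion of Theorem~\ref{thmexact} fails at $p=0$.

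\section{Concluding remarks}

Poincar\'e duality alone has given us Euler--Lagrange equations, Helmholtz conditions and Noether theorems, and the Koszul property has given exactness in the remaining degrees. The flat connection of \cite{MS1} is not needed because flatness is a property of the total derivative on $J$, which is built in, and is not asked of anything on $\Omega^1$.

Our results have three limits. First, exactness of the rows below degree $n-1$ is proved only for the empty structure. It would be useful to know which metric structures preserve it, as this governs conserved forms of lower degree. Secondly, the bijection in Theorem~\ref{thmNoether} concerns identities in the jet algebra. Actual fields may satisfy further identities, as they must when $A$ is finite-dimensional, and for symmetries that depend on these we prove only the existence statement in Theorem~\ref{thmcharge}. Thirdly, our Lagrangians are polynomial and we have not discussed $*$-structures. Varying a quantum metric would require inverting a matrix of fields in $J$. That is the natural next step towards deriving noncommutative Einstein equations from an action.

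\end{document}
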